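\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\title{On algebraic values of Weierstrass $\sigma$-functions of arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be the Weierstrass $\sigma$-function of an arbitrary lattice. We show that the whole graph of $\sigma$ has at most $c(d\log H)^\kappa$ algebraic points of degree at most $d$ and height at most $H$, apart from those on certain arithmetic progressions along which $\sigma$ is constant. The exponent $\kappa$ is absolute. Boxall, Chalebgwa and Jones obtained such bounds when $\Im(\tau)\le1.9$ and either the periods or the invariants are algebraic. In their range of $\tau$ we prove the sharper bound $cd^4(\log H)^2$, with no arithmetic hypothesis. For algebraic invariants and any $\tau$, we also show that a number field contains only finitely many $z$ with $\sigma(z)$ algebraic, and we bound their number in terms of the degree of the field alone.
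\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $\Omega=\Z\omega_1+\Z\omega_2$ in $\C$, with the basis chosen so that $\tau=\omega_2/\omega_1$ is in the standard fundamental domain. Write $g_2,g_3$ for its invariants and
$$\sigma(z)=z\prod_{\omega\in\Omega\setminus\{0\}}\left(1-\frac z\omega\right)\exp\left(\frac z\omega+\frac{z^2}{2\omega^2}\right)$$
for its $\sigma$-function. Heights are absolute and multiplicative, and the height of a tuple is the largest height of a coordinate. For an integer $d\ge1$ and a real $H\ge e$, put
$$\A(d,H)=\{z\in\C:[\Q(z,\sigma(z)):\Q]\le d,\ H(z,\sigma(z))\le H\}.$$

There is one evident obstruction to bounding the size of this set by a power of $\log H$. Call $z$ \emph{periodic} if there is a non-zero algebraic $\omega\in\Omega$ such that $\sigma(z+n\omega)=\sigma(z)$ for all $n\in\Z$. A single periodic $z$ with $z$ and $\sigma(z)$ algebraic produces $\gg H$ points of bounded degree and height at most $H$. Let $\A^*(d,H)$ be the set of non-periodic elements of $\A(d,H)$. Our first result is that there is no other obstruction.

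\begin{thm}\label{all}
There is an absolute constant $\kappa$ with the following property. For every lattice $\Omega$ there is $c>0$ such that, for all $d\ge1$ and $H\ge e$,
$$\#\A^*(d,H)\le c(d\log H)^\kappa.$$
\end{thm}

If $g_2$ and $g_3$ are algebraic then non-zero periods are transcendental, by a theorem of Schneider. So in that case all the algebraic points are counted, whatever $\tau$ may be. Over a fixed number field we can dispense with the height altogether.

\begin{thm}\label{field}
There is an absolute constant $c$ with the following property. Let $V$ be a number field of degree $r$, or any $\Q$-subspace of $\Qb$ of dimension $r\ge1$, and let $S$ be the set of $z\in V$ such that $\sigma(z)$ is algebraic.
\begin{itemize}
\item[(a)] If $g_2$ and $g_3$ are algebraic then $\#S\le\exp(c(\log 2r)^2)$.
\item[(b)] If $\Omega$ is any lattice without complex multiplication then $S$ meets at most $c^{r^2}$ cosets of $\Omega$.
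\end{itemize}
\end{thm}

Our last result has explicit exponents. Let $\eta:\C\to\C$ be the $\R$-linear map taking each period to the corresponding quasi-period of $\zeta=\sigma'/\sigma$, and consider the real quadratic form
$$Q(z)=\tfrac12\Re(z\eta(z)).$$
This form is never identically zero, so it vanishes on at most two lines.

\begin{thm}\label{explicit}
For every lattice $\Omega$ and every $\epsilon>0$ there is $c>0$ such that, for all $d\ge1$ and $H\ge e$, at most
$$cd^4(\log H)^2$$
elements $z$ of $\A^*(d,H)$ satisfy $|Q(z)|\ge\epsilon|z|^2$. If $Q$ is positive definite, and in particular if $\Im(\tau)\le1.9$, then a bound of this form holds for the whole of $\A(d,H)\setminus\Omega$. The constant is effective if the periods or the invariants are algebraic.
\end{thm}

Counting results for transcendental curves begin with Bombieri and Pila \cite{BP}. Masser \cite{Masser} proved a bound polynomial in $d$ and $\log H$ for a compact piece of the graph of the Riemann zeta function. For the restriction of $\sigma$ to a disk, Besson \cite{Besson} obtained $cd^4(\log H)^2/\log(d\log H)$, with $c$ depending on the disk; see also \cite{BJ}. The whole graph was first treated by Boxall, Chalebgwa and Jones \cite{BCJ}. Assuming $\Im(\tau)\le1.9$, they bounded $\#(\A(d,H)\setminus\Omega)$ by
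$$cd^6(\log d)(\log H)^2\log\log H\quad\text{and}\quad cd^{20}(\log d)^5(\log H)^2\log\log H,$$
for algebraic periods and algebraic invariants respectively. Theorem \ref{explicit} improves both bounds and needs neither arithmetic assumption, while Theorem \ref{all} removes the condition on $\tau$ as well. Sena and Senthil Kumar \cite{SS} gave bounds in certain unbounded regions when $\eta(\omega_2)/\eta(\omega_1)$ is real and non-zero, again under arithmetic assumptions on $\Omega$. The closest predecessor of Theorem \ref{field} is work of Senthil Kumar \cite{SK} on the values of $\zeta$ and $\sigma$ at rational numbers, for algebraic invariants. We claim no novelty for the case $V=\Q$ of (a).

One expects more to be true. For algebraic invariants the origin should be the only algebraic point on the graph, but we do not prove finiteness when only the degree is bounded. Nor do we know whether the exponents of Theorem \ref{explicit} remain valid near the lines on which $Q$ vanishes, and we have not computed $\kappa$.

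When $Q$ is indefinite, growth no longer confines the points to a small disk, as it largely does in \cite{BCJ}. For Theorem \ref{all} we instead record the lattice translate and the winding of $\sigma$ in three integer coordinates, as is usual in applications of o-minimality. We then apply the theorem of Binyamini, Novikov and Zak \cite{BNZ}. Theorem \ref{field} rests on a different observation. For a valuation of $\C$ which is trivial on $\Qb$, the N\'eron local height agrees with a quadratic polynomial at the points where $\sigma$ is algebraic and non-zero, and this cannot happen too often. For Theorem \ref{explicit} we combine an auxiliary polynomial with a zero estimate, following \cite{Masser,Besson,BCJ}. The points very close to distant periods are handled by the valuation argument.

In \S2 we record the growth of $\sigma$ and deduce a zero estimate. Theorems \ref{all}, \ref{field} and \ref{explicit} are proved in \S3, \S4 and \S5 respectively. Throughout, $h=\log H$, and constants may depend on $\Omega$ unless they are called absolute. By Liouville's inequality we mean that $H^{-d}\le|\alpha|\le H^d$ for non-zero $\alpha$ of degree at most $d$ and height at most $H$.

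\section{Growth}

Let $A$ be the covolume of $\Omega$. Legendre's relation says that $\eta(z)=az+\pi\bar z/A$ for some $a\in\C$. So $\Re(z'\eta(z))$ is symmetric in $z$ and $z'$, and $Q(z)+Q(iz)=\pi|z|^2/A$. In particular $Q(z)\gg|z|^2$ on some sector. For $\Im(\tau)\le1.9$ the discriminant of $Q$ is negative, by \cite[\S2]{BCJ}, and so $Q$ is then positive definite.

For $\omega\in\Omega$ we have the classical formula
\begin{equation}\label{quasi}
\sigma(z+\omega)=\pm\sigma(z)e^{\eta(\omega)(z+\omega/2)},
\end{equation}
with the plus sign exactly when $\omega\in2\Omega$. It gives
\begin{equation}\label{second}
\sigma(z+\omega)\sigma(z-\omega)=\sigma(z)^2e^{\omega\eta(\omega)}.
\end{equation}
Hence there are no periodic points outside $\Omega$ unless $\omega\eta(\omega)\in2\pi i\Z$ for some non-zero algebraic period $\omega$. This is impossible when $Q$ is definite.

The exponent in \eqref{quasi} has real part $Q(z+\omega)-Q(z)$. Thus $|\sigma|e^{-Q}$ is $\Omega$-periodic and, since the zeroes of $\sigma$ are simple,
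\begin{equation}\label{growth}
\log|\sigma(z)|=Q(z)+\log\dist(z,\Omega)+O(1)\qquad(z\notin\Omega).
\end{equation}
As in \cite[\S3]{BCJ}, we note that
\begin{equation}\label{liou}
\log\dist(z,\Omega)\ge-cd^2h\qquad\text{if }\Omega\subseteq\Qb\text{ and }z\in\A(d,H)\setminus\Omega.
\end{equation}
Indeed, a nearest period $\omega$ has coordinates $O(H^d)$, so $z-\omega$ has degree $O(d)$ and logarithmic height $O(dh)$.

Put $\delta=|\omega_1|/3$. On the circle $|z-\omega|=\delta$ we have $\log|\sigma(z)|\ge Q(\omega)-c_0(1+|\omega|)$, for a constant $c_0$. So Rouch\'e's theorem gives the following.

\begin{lem}\label{inverse}
If $\omega\in\Omega$ and $|w|<\exp(Q(\omega)-c_0(1+|\omega|))$ then $\sigma(z)=w$ has exactly one solution $z=\phi_\omega(w)$ with $|z-\omega|<\delta$. The function $\phi_\omega$ is holomorphic.
\end{lem}

The next result refines Besson's zero estimate, by separating the two degrees and removing a logarithm. The idea of interpolating along the fibres of the function comes from Coman and Poletsky \cite{CP}.

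\begin{prop}\label{zero}
Let $L,M$ be positive integers and let $R\ge1$. If $P\in\C[X,Y]$ is non-zero, of degree at most $L$ in $X$ and at most $M$ in $Y$, then $F(z)=P(z,\sigma(z))$ has $O(M(L+R^2))$ zeroes with $|z|\le R$.
\end{prop}

\begin{proof}
We may assume that $R^2$ exceeds a large constant multiple of $L$. Using a sector on which $Q(z)\gg|z|^2$, we find $L+1$ periods $\omega$ with $|\omega|\le R-\delta$ for which $\phi_\omega$ is defined on $|w|\le1$. So for each $w$ with $|w|\le1$ there are $z_0,\dots,z_L$ in $|z|\le R$, at mutual distances at least $\delta$, with $P(z_i,w)=F(z_i)$. It follows that $F\ne0$, and we normalize so that $\max_{|z|\le R}|F(z)|=1$.

By comparing areas, the $k$th nearest of the other points to $z_i$ is at distance at least $\delta\sqrt k/3$. So $\prod_{j\ne i}|z_i-z_j|\ge(\delta\sqrt L/5)^L$. Lagrange interpolation now gives
$$|P(z,w)|\le(L+1)\left(\frac{40R}{\delta\sqrt L}\right)^L\le e^{O(R^2)}\qquad(|z|\le7R,\ |w|\le1).$$
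By Cauchy's inequalities the coefficients of $P(z,Y)$ obey the same bound. With \eqref{growth}, this yields $|F(z)|\le e^{O(MR^2)}$ for $|z|\le7R$. Take $z_*$ with $|z_*|\le R$ and $|F(z_*)|=1$. Jensen's formula on $|z-z_*|\le6R$ shows that $F$ has $O(MR^2)$ zeroes in $|z-z_*|\le2R$.
\end{proof}

\section{When the lattice is arbitrary}

Here we prove Theorem \ref{all}. We use restricted sub-Pfaffian sets. These include the projections of sets defined by Pfaffian equations and inequalities on a compact box inside the domain of a Pfaffian chain. Their format and degree are bounded in terms of the number of variables, the length and degree of the chain, and the number and degrees of the conditions. They do not depend on the coefficients or on the box. A \emph{basic block} is a connected regular definable set contained in a connected regular semialgebraic set of the same dimension. The following is contained in Theorem 2 of \cite{BNZ}.

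\begin{thm}\label{blocks}
Let $X\subseteq\R^n$ be a restricted sub-Pfaffian set. There are $c$ and $\kappa_0$, depending only on its format and degree, such that, for all $g\ge1$ and $T\ge e$, the points of $X$ of degree at most $g$ and height at most $T$ lie in at most $c(g\log T)^{\kappa_0}$ basic blocks contained in $X$.
\end{thm}

We need a Pfaffian description of $\sigma$. Such descriptions are studied by Jones and Schmidt \cite{JS}, and we give a simple one along the same lines. Let $e_1,e_2,e_3$ be the roots of $4x^3-g_2x-g_3$. For each $i$ choose one of the four open half-planes bounded by a horizontal or vertical line through $e_i$, and intersect the three. The non-empty sets $U$ so obtained are open boxes, possibly unbounded, and they cover $\C\setminus\{e_1,e_2,e_3\}$. On each $U$ choose holomorphic functions $Z$ and $G$ with $\wp(Z(x))=x$ and $e^{G(x)}=\sigma(Z(x))$.

\begin{lem}\label{pfaff}
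The real and imaginary parts of $Z$ and $G$ belong to a Pfaffian chain on $U$ whose length and degree are absolutely bounded. The functions $Z$ and $\Im G$ are bounded on $U$.
\end{lem}

\begin{proof}
For $x=s+it$ with $s>0$, the functions $f_1=1/|x|$ and $f_2=(|x|+s)^{-1/2}$ form a Pfaffian chain. We have $|x|=(s^2+t^2)f_1$ and $x^{-1/2}=f_1f_2(|x|+\bar x)/\sqrt2$. Put $y=\wp'\circ Z$, so that $y^2=4\prod(x-e_i)$. After translating and rotating, we see that the real and imaginary parts of $1/y$ are polynomials of bounded degree in $s,t$ and a chain of length six. The equations
$$Z'=1/y,\qquad(\zeta\circ Z)'=-x/y,\qquad G'=(\zeta\circ Z)/y$$
let us adjoin in turn the real and imaginary parts of $Z$, $\zeta\circ Z$ and $G$.

The integrals of $1/|y|$ along line segments are uniformly bounded, so $Z$ is bounded. Consequently $G'=O(1/|y|)$ on bounded parts of $U$, while $G'=-1/(2x)+O(|x|^{-3/2})$ for large $x$. As $\arg x$ varies by at most $\pi$ on a segment avoiding $0$, the function $\Im G$ is bounded too.
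\end{proof}

\begin{prop}\label{pairs}
As $z$ runs over $\A(d,H)$, the pair $(z+\Omega,\sigma(z))$ takes $O((dh)^{\kappa_1})$ values, where $\kappa_1$ is absolute.
\end{prop}

\begin{proof}
Besides the boxes above we allow $U=\{e_i\}$, with suitable constants for $Z$ and $G$. Since $\sigma$ is odd, it is enough to fix $U$ and consider those $z\in\A(d,H)$ of the form $Z(x)+\omega$, with $x\in U$ and $\omega\in\Omega$.

On $\C^2\times\R^3=\R^7$, with coordinates $(z,w,m,n,k)$, define the polynomial functions
$$\omega=m\omega_1+n\omega_2,\qquad t=z-\omega,\qquad p=\eta(\omega)(z-\omega/2)+\pi ik.$$
Let $X$ be the set of points for which there are $x\in U$ and $u\in\C$ with
$$t=Z(x),\qquad u=G(x)+p,\qquad|\Im u|\le\pi,\qquad w=e^u.$$
By \eqref{quasi}, each $z$ under consideration lifts to a point $(z,\sigma(z),m,n,k)$ of $X$ with $m,n,k\in\Z$. As $|z|\le H^d$, Lemma \ref{pfaff} gives $m,n=O(H^d)$ and $k=O(H^{2d})$. As a point of $\R^7$, the lift therefore has degree at most $2d^2$ and height $O(H^{2d})$.

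The set $\A(d,H)$ is finite, so we can restrict all the variables to compact boxes without losing any lift. The resulting subset of $X$ is restricted sub-Pfaffian, with absolutely bounded format and degree. By Theorem \ref{blocks}, the lifts lie in $O((dh)^{\kappa_1})$ basic blocks contained in $X$. It remains to show that $t$ and $w$ are constant on each block.

A block is connected and locally semialgebraic, so it suffices to check this along an analytic semialgebraic arc in $X$, with parameter $s$. Along the arc, $t,w,p$ are algebraic over $\C(s)$ and $w=\sigma(t)e^p\ne0$. Hence
$$w'/w=\zeta(t)t'+p'.$$
If $t$ were not constant then $\zeta(t)$ would be algebraic over $\C(t)$. Then $\zeta$ would be an algebraic function, although it has infinitely many poles. So $t$ is constant. Now $p$ and $e^p$ are both algebraic over $\C(s)$, which forces $p$ to be constant. So $w$ is constant as well.
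\end{proof}

Note that $\A^*(d,H)$ contains no non-zero period. So Theorem \ref{all} follows from Proposition \ref{pairs} and the next lemma.

\begin{lem}
Suppose that $\mathcal F\subseteq\A^*(d,H)\setminus\Omega$ lies in one coset of $\Omega$ and that $\sigma$ is constant on $\mathcal F$. Then $\#\mathcal F\ll d^3h^2$.
\end{lem}

\begin{proof}
First, no three points of $\mathcal F$ are collinear. Such points could be written $z,z+a\omega,z+b\omega$, with $a,b\in\Z$ and $\omega$ an algebraic period. By \eqref{quasi}, the polynomial $f(n)=n\eta(\omega)(z+n\omega/2)/(\pi i)$ would take integer values at $0,a,b$ and so have rational coefficients. For a suitable positive even $N$ we would have $f(N\Z)\subseteq2\Z$, and $z$ would be periodic.

We may assume $\#\mathcal F\ge3$. Taking differences gives two independent algebraic periods, so $\Omega\subseteq\Qb$. Since $|\sigma|e^{-Q}$ is periodic, $Q$ has a constant value $q$ on $\mathcal F$. By \eqref{growth} and \eqref{liou}, $|q|\ll d^2h$.

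If $Q$ is definite then $\#\mathcal F\ll1+|q|$. If $Q$ has rank one then $\mathcal F$ lies on two lines and $\#\mathcal F\le4$. Otherwise $Q=\ell_1\ell_2$ for independent real linear forms $\ell_1,\ell_2$. Then $\mathcal F$ is covered by the parallelogram $|\ell_1|,|\ell_2|\le1$, the parallelograms
$$|\ell_1|\le2^{j+1},\quad|\ell_2|\le2^{-j}(1+|q|)\qquad(0\le j\ll dh),$$
and those obtained by exchanging $\ell_1$ and $\ell_2$. Each has area $O(1+|q|)$. The convex hull of $N\ge3$ points of $\mathcal F$ can be cut into at least $N-2$ triangles with vertices in $\mathcal F$, each of area at least $A/2$. So each parallelogram contains $O(d^2h)$ points of $\mathcal F$.
\end{proof}

\section{When the argument lies in a number field}

We turn to Theorem \ref{field}. Let $E$ be the curve $y^2=4x^3-g_2x-g_3$, with discriminant $\Delta$ and invariant $j$. Write $P_z$ for the image of $z\in\C$ in $E(\C)$.

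If $j$ is algebraic, write $\Omega=\xi\Omega_0$, where $\Omega_0$ has algebraic invariants and curve $E_0$. In this case call $z$ \emph{special} if $z/\xi$ is an elliptic logarithm of a point of $E_0(\Qb)$. Equivalently, $z\in\Omega$ or $\xi^2\wp(z)\in\Qb$. If $j$ is transcendental, only the periods are called special.

Schneider \cite{Schneider} proved that a non-zero elliptic logarithm of a point of $E_0(\Qb)$ is transcendental. He also proved that the quotient of two such logarithms is transcendental unless it lies in the field $k_E$ of endomorphisms (see also \cite[\S3]{Wsurvey}). This has the following consequence.

\begin{lem}\label{schneider}
If $j$ is algebraic then the special algebraic numbers form a $k_E$-vector space of dimension at most one. If $g_2$ and $g_3$ are algebraic then this space is zero.
\end{lem}

The main work of this section is the following.

\begin{prop}\label{cosets}
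There is an absolute constant $c$ such that, for every lattice $\Omega$ and every $\Q$-subspace $V\subseteq\C$ of dimension $r\ge1$, the non-special $z\in V$ with $\sigma(z)\in\Qb$ lie in at most $c^{r^2}$ cosets of $\Omega$.
\end{prop}

Let $v:\C^\times\to\R$ be a valuation which is trivial on $\Qb$. Let $\lambda_v$ be the corresponding N\'eron local height on $E(\C)\setminus\{0\}$, normalized as in \cite[Chapter VI]{Silverman}. It does not depend on the Weierstrass model, and it is compatible with extension of valued fields. When $P,P'$ and $P\pm P'$ are non-zero, it satisfies
\begin{equation}\label{parallel}
\lambda_v(P+P')+\lambda_v(P-P')=2\lambda_v(P)+2\lambda_v(P')+v(x(P)-x(P'))-v(\Delta)/6.
\end{equation}
The next lemma is an analogue for $\sigma$ of a known relation between local heights and elliptic nets (see \cite{Stange,ABY}).

\begin{lem}\label{quadratic}
There is a real-valued quadratic form $q_v$ on the $\Q$-vector space $\C$ such that
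$$\lambda_v(P_z)=v(\Delta)/12+q_v(z)$$
whenever $z\notin\Omega$ and $\sigma(z)$ is algebraic.
\end{lem}

\begin{proof}
Put $q_v(z)=\lambda_v(P_z)-v(\Delta)/12-v(\sigma(z))$ for $z\notin\Omega$, and $q_v(\omega)=-v(e^{\omega\eta(\omega)})/2$ for $\omega\in\Omega$. We must check that
\begin{equation}\label{law}
q_v(u+z)+q_v(u-z)=2q_v(u)+2q_v(z).
\end{equation}
Suppose first that $u,u\pm z\notin\Omega$. For $z\in\Omega$, \eqref{law} follows from \eqref{second}. For $z\notin\Omega$ it follows from \eqref{parallel} and the identity
$$\sigma(u+z)\sigma(u-z)=\sigma(u)^2\sigma(z)^2(\wp(z)-\wp(u)).$$
Now let $z,z'$ be arbitrary, and take $u$ outside a suitable countable set. Grouping the four terms $q_v(u\pm z\pm z')$ in pairs in two ways, we find that their sum equals both $4q_v(u)+2q_v(z+z')+2q_v(z-z')$ and $4q_v(u)+4q_v(z)+4q_v(z')$. This gives \eqref{law} in general.
\end{proof}

Suppose now that $\Qb\subseteq k\subseteq F\subseteq\C$, where $k$ is algebraically closed, $F/k$ is a function field in one variable, and $E$ is defined and semistable over $F$. Let $v$ run over the places of $F/k$, normalized to have value group $\Z$ and extended to $\C$ in any way. We recall some standard facts (see \cite[Chapters III and VI]{Silverman} and \cite{HS}).

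The sum $\hat h=\sum_v\lambda_v$, with $\hat h(0)=0$, is a non-negative quadratic form on $E(F)$. Put $N_v=\max\{0,-v(j)\}$. For $t\in\R/\Z$ let $\langle t\rangle$ be the distance from $t$ to $0$, and let $B(t)=(\frac12-\langle t\rangle)^2-\frac1{12}$ be the second Bernoulli function. Then, on $E(F)\setminus\{0\}$,
$$\lambda_v(P)=i_v(P)+\tfrac12N_vB(\alpha_v(P)).$$
Here $\alpha_v:E(F)\to\R/\Z$ is a homomorphism, and $i_v(P)$ is a non-negative integer which vanishes unless $\alpha_v(P)=0$. For $n\ge1$, the sets $\{P:i_v(P)\ge n\}\cup\{0\}$ are the subgroups in the usual filtration of the kernel of reduction. Their successive quotients embed in the additive group of $k$, which is torsion-free. Therefore
\begin{equation}\label{values}
\text{on a subgroup of rank at most $r$, the function $i_v$ takes at most $r$ positive values.}
\end{equation}

We need a local inequality, in the spirit of Hindry and Silverman \cite{HS}.

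\begin{lem}\label{five}
Let $P_1,\dots,P_5\in E(F)$ be distinct and non-zero. With $C_0=192^2$ we have, for each $v$,
$$\sum_{a<b}\lambda_v(P_a-P_b)\ge\frac{i_v(P_1)+N_v}{48}-C_0\sum_a|\lambda_v(P_a)-\lambda_v(P_1)|.$$
\end{lem}

\begin{proof}
Put $\mu=i_v(P_1)+N_v$. The left side is at least $-10N_v/24$. So we may assume that $\mu>0$ and that $|\lambda_v(P_a)-\lambda_v(P_1)|\le\mu/C_0$ for every $a$.

Suppose that $i_v(P_1)\ge N_v$. Then $\lambda_v(P_1)=i_v(P_1)+N_v/12$, and so $i_v(P_a)\ge i_v(P_1)-\mu/C_0\ge\mu/4$ for every $a$. Hence $\lambda_v(P_a-P_b)\ge i_v(P_a-P_b)\ge\mu/4$, which is enough.

Suppose instead that $i_v(P_1)<N_v$, so that $\mu<2N_v$. Since
$$\tfrac12N_vB(\alpha_v(P))=\min\{\lambda_v(P),N_v/12\},$$
each $B(\alpha_v(P_a))$ is within $4/C_0$ of $B(\alpha_v(P_1))$. So each $\alpha_v(P_a)$ is within $1/96$ of one of $\pm\alpha_v(P_1)$. For at least four of the ten pairs the signs agree, and then $B(\alpha_v(P_a-P_b))\ge\frac16-\frac1{48}$. The left side is therefore at least
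$$\frac{N_v}2\left(4\left(\frac16-\frac1{48}\right)-\frac6{12}\right)=\frac{N_v}{24}\ge\frac\mu{48}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{cosets}]
Let $S$ be a non-empty finite set of the numbers in question, pairwise incongruent modulo $\Omega$. We begin by choosing a function field. Let $F_0$ be generated over $\Qb$ by $g_2,g_3$, the coordinates of the $P_z$ for $z\in S$, and also $\xi$ if $j$ is algebraic. Put $\mathcal T=\{j\}$ if $j$ is transcendental, and $\mathcal T=\{\xi^2\wp(z):z\in S\}$ otherwise. The elements of $\mathcal T$ are transcendental.

Take a transcendence basis $t_1,\dots,t_p$ of $F_0$. For suitable rationals $a_i$, the derivation $\partial/\partial t_1+\sum_{i\ge2}a_i\partial/\partial t_i$ kills no element of $\mathcal T$. So $\mathcal T$ is disjoint from the algebraic closure $k$ of $\Qb(t_2-a_2t_1,\dots,t_p-a_pt_1)$. Let $F$ be a finite extension of $kF_0$ over which $E$ is semistable.

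Put $N=\sum_vN_v$ and, for $z\in S$,
$$\mu(z)=N+\sum_vi_v(P_z),\qquad\Lambda(z)=(\lambda_v(P_z))_v.$$
Every element of $\mathcal T$ has a pole, so $\mu(z)>0$. Let $s(z)$ be the power of $2$ with $\mu(z)\le s(z)<2\mu(z)$. Writing $\|\cdot\|$ for the $\ell^1$-norm, we have $\hat h(P_z)\le\|\Lambda(z)\|\le s(z)$.

By Lemma \ref{quadratic}, the vectors $\Lambda(z)$ span a real space of dimension at most $m=1+r(r+1)/2$. The points $P_z$ span a subspace of $E(F)\otimes\R$ of dimension at most $r$, on which $\hat h^{1/2}$ is a seminorm. Fix an absolute $\theta\in(0,\frac1{24}]$ with $10\theta^2+4C_0\theta<\frac1{96}$. We can divide $S$ into at most $(5/\theta)^{m+r}$ classes such that, within a class, the vectors $\Lambda(z)/s(z)$ are at mutual distances at most $\theta$, and so are the vectors $P_z/\sqrt{s(z)}$. It suffices to bound the size of a class by an absolute multiple of $r$.

At most four elements of a class have the same value $s$ of $s(z)$. For if there were five, summing Lemma \ref{five} over $v$ would give $10\theta^2s\ge s/96-4C_0\theta s$.

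It remains to bound the number of values of $s(z)$ on a class. As $s(z)\ge N$, at most $1+\log_2(1/\theta)$ of them are less than $N/\theta$. Suppose that $z_1,\dots,z_n$ are in the class, with $n\ge r$, $s(z_1)\ge N/\theta$ and $s(z_{a+1})\ge4s(z_a)$. We show that $n\le2r$, so that there are at most $4r$ other values.

Put $p_a(v)=i_v(P_{z_a})/s(z_a)$. Then $\|p_a-\Lambda(z_a)/s(z_a)\|\le\theta/12$, so $\|p_a-p_1\|\le2\theta$. Also $\|p_1\|\ge\frac12-\theta\ge\frac13$. For fixed $v$, the indices $a$ with $|p_a(v)-p_1(v)|<p_1(v)/2$ give distinct positive values of $i_v(P_{z_a})$. By \eqref{values} there are at most $r$ such indices. Hence
$$\sum_a|p_a(v)-p_1(v)|\ge(n-r)p_1(v)/2.$$
Summing over $v$ gives $2\theta n\ge(n-r)/6$, and so $n\le2r$.
\end{proof}

We can now prove Theorem \ref{field}(b). Only the special numbers outside $\Omega$ remain to be counted. If there are any in $S$ then, by Lemma \ref{schneider}, they lie on a single $\Q$-line and $\xi$ is transcendental. Choose a valuation $v$, trivial on $\Qb$, with $v(\xi)\ne0$. For such $z$ the point $P_z$ corresponds to a point of $E_0(\Qb)$, so $\lambda_v(P_z)=0$. Since $v(\Delta)=-12v(\xi)$, Lemma \ref{quadratic} gives $q_v(z)=v(\xi)$. This equation has at most two solutions on a line, and (b) follows.

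Suppose for the rest of the section that $g_2$ and $g_3$ are algebraic. By Lemma \ref{schneider}, distinct algebraic numbers are incongruent modulo $\Omega$, and only $0$ is special. So Proposition \ref{cosets} already gives $\#S\le1+c^{r^2}$. To reach the bound in (a) we use the known part of the elliptic Lindemann--Weierstrass conjecture, which holds with or without complex multiplication (see \cite{Philippon} and \cite[\S5]{Wsurvey}).

\begin{thm}\label{LW}
If $g_2,g_3$ are algebraic and $\gamma_1,\dots,\gamma_r$ are $\Q$-linearly independent algebraic numbers, then $\Q(\wp(\gamma_1),\dots,\wp(\gamma_r))$ has transcendence degree at least $r/2$.
\end{thm}

Let $f(r)$ be the largest size of $S'=S\setminus\{0\}$, for $V$ of dimension at most $r$. We claim that
\begin{equation}\label{recursion}
f(r)\le r^2f(\lfloor r/2\rfloor+1).
\end{equation}
We may assume that $S'$ generates a group $\Gamma$ of rank $r$, with basis $\gamma_1,\dots,\gamma_r$. Let $Y$ be the normalization of the Zariski closure over $\Qb$ of $(P_{\gamma_1},\dots,P_{\gamma_r})\in E^r$. By Theorem \ref{LW}, $\dim Y\ge r/2$. Each non-zero $\gamma\in\Gamma$ defines a morphism $P_\gamma:Y\to E$, which is non-constant by Lemma \ref{schneider}, and so surjective.

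For a prime divisor $D$ of $Y$, let $\Gamma_D$ be the group of $\gamma$ such that $P_\gamma$ is zero on $D$. Every $z\in S'$ lies in some $\Gamma_D$. The image of $D$ in $E^r$ has dimension $\dim Y-1$ and lies in an algebraic subgroup of dimension $r-\operatorname{rank}\Gamma_D$. So $\operatorname{rank}\Gamma_D\le r/2+1$.

Extend $\operatorname{ord}_D$ from $\Qb(Y)$ to a valuation $v$ of $\C$, and write $q_D=q_v$. For $z\in S'$, Lemma \ref{quadratic} gives $q_D(z)=\frac12\max\{0,-v(\wp(z))\}$. This is non-zero exactly when $z\in\Gamma_D$. Now choose $z_1,z_2,\dots$ in $S'$ and divisors $D_1,D_2,\dots$ for as long as possible, with $z_a\in\Gamma_{D_a}$ and $z_a\notin\Gamma_{D_b}$ for $b<a$. The matrix $(q_{D_b}(z_a))$ is triangular with non-zero diagonal. So the $q_{D_b}$ are linearly independent quadratic forms on $\Gamma$, and the process stops after at most $r(r+1)/2$ steps. The groups $\Gamma_{D_b}$ then cover $S'$, which proves \eqref{recursion}.

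Applying \eqref{recursion} at most $1+\log_2r$ times reduces the argument of $f$ to at most $2$. Since $f(2)$ is absolutely bounded, Theorem \ref{field}(a) follows.

\section{When $Q(z)$ is large}

Finally we prove Theorem \ref{explicit}. Constants may now depend on $\epsilon$. We use a variant of Masser's Proposition 2 in \cite{Masser}, allowing unequal degrees. The proof is by the box principle, in the manner of \cite{Waux}.

\begin{lem}\label{aux}
Let $L,M$ be positive integers, let $B\ge1$ and let $K\ge(L+M)h$. Let $f_1,f_2$ be holomorphic near the closed unit disk and satisfy $\max\{1,|f_1|\}^L\max\{1,|f_2|\}^M\le e^{dK}$ on it. Suppose that
$$LM\ge144d(1+dK/B).$$
Then there is a non-zero $P\in\Z[X,Y]$, of degree less than $L$ in $X$ and less than $M$ in $Y$, which vanishes at every algebraic point $(f_1(t),f_2(t))$ of degree at most $d$ and height at most $H$ with $|t|\le e^{-B}$.
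\end{lem}

\begin{proof}
Note that $K\ge2$ and $LM\le e^K$. If the coefficients of $P$ have modulus at most $e^K$ then the Taylor coefficients of $P(f_1,f_2)$ have modulus at most $e^{3dK}$. Put $T=\lceil8dK/B\rceil$, so that $LM>18dT$. Divide $[-e^{3dK},e^{3dK}]$ into at most $e^{9dK}$ intervals of length at most $e^{-5dK}$.

There are at least $e^{KLM}$ polynomials with integer coefficients in $[0,e^K]$. So for two of them, the real and imaginary parts of the first $T$ Taylor coefficients fall in the same intervals. Their difference $P$ satisfies
$$|P(f_1(t),f_2(t))|\le4e^{-5dK}<e^{-3dK}\qquad(|t|\le e^{-B}).$$
At one of the algebraic points, the value of $P$ has degree at most $d$ and height at most $LMe^KH^{L+M}\le e^{3K}$. So it is zero, by Liouville's inequality.
\end{proof}

We must also keep the special numbers away from the lattice.

\begin{lem}\label{specialfar}
If $z\in\A(d,H)\setminus\Omega$ is special then $\log\dist(z,\Omega)\ge-c(dh)^2$.
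\end{lem}

\begin{proof}
We use a weak form of \cite[Theorem 1.6]{DH}. Fix elliptic logarithms $u_1,u_2,u_3$ of points of $E_0(\Qb)$, and a number field. Then there is $c$ such that every non-zero linear form in the $u_i$, with coefficients in that field of logarithmic height at most $b$, where $b\ge1$, has modulus at least $e^{-cb^2}$.

By Lemma \ref{schneider}, $z=\gamma z_*$, where $z_*$ is a fixed special algebraic number and $\gamma\in k_E$ has logarithmic height $O(h)$. If $\omega$ is a period nearest to $z$, then $(z-\omega)/\xi$ is such a form in $z_*/\xi$, $\omega_1/\xi$ and $\omega_2/\xi$, with $b\ll dh$.
\end{proof}

Let $\mathcal Z$ be the set of $z\in\A^*(d,H)\setminus\Omega$ with $|Q(z)|\ge\epsilon|z|^2$, and let $C$ be a sufficiently large constant. For $z\in\mathcal Z$ we have $|\log|\sigma(z)||\le dh$. If $|z|^2>Cdh$ then \eqref{growth} forces $Q(z)>0$ and $\log\dist(z,\Omega)\le-\epsilon|z|^2/2$. So the period $\omega$ nearest to $z$ satisfies
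\begin{equation}\label{near}
|\omega|^2\ge Cdh/2,\qquad Q(\omega)\ge\epsilon|\omega|^2/2,\qquad\log|z-\omega|\le-\epsilon|\omega|^2/3.
\end{equation}
We count the points with $|z|^2\le Cdh$ first, and then divide the others according to the size of $\omega$.

\medskip\noindent\emph{The points with $|z|^2\le Cdh$.}
Put $R=\sqrt{Cdh}$, $f_1(t)=eRt$ and $f_2(t)=\sigma(eRt)$. Both functions are bounded by $e^{c_1dh}$ on the unit disk, for some $c_1\ge1$. Lemma \ref{aux} applies with $B=1$, $L=M=\lceil c_2d^2h\rceil$ and $K=2c_1Lh$, if $c_2$ is large enough. By Proposition \ref{zero} there are $O(d^4h^2)$ points.

\medskip\noindent\emph{The points with $|\omega|^2\le Cd^2h$.}
We use a separate polynomial for each $\omega$. Put $\rho=|\omega|^2$, $f_2(t)=e^{\epsilon\rho/3}t$ and $f_1=\phi_\omega\circ f_2$. By \eqref{near} and Lemma \ref{inverse}, these are holomorphic near the closed unit disk. The points attached to $\omega$ have $|t|\le e^{dh-\epsilon\rho/3}\le e^{-B}$, where $B=\epsilon\rho/4$. We may take $K=c_3(Lh+M\rho/d)$ in Lemma \ref{aux}, and its remaining condition then follows from
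$$LM\ge c_4d(Ldh/\rho+M).$$
This holds with $L=\lceil2c_4d\rceil$ and $M=\lceil2c_4d^2h/\rho\rceil$. By Proposition \ref{zero}, the number of points attached to $\omega$ is $O(M(L+\rho))=O(d^2h)$. There are $O(d^2h)$ periods to consider, so again we get $O(d^4h^2)$ points.

\medskip\noindent\emph{The points with $Cd^2h<|\omega|^2\le Cd^4h^2$.}
Distinct elements of $\A(d,H)$ differ by at least $(2H^2)^{-d^2}$. So, by \eqref{near}, at most one point is attached to each of these $O(d^4h^2)$ periods.

\medskip\noindent\emph{The points with $|\omega|^2>Cd^4h^2$.}
By \eqref{liou} there are no such points if $\Omega\subseteq\Qb$. So we may assume that $\Omega\cap\Qb=\Z\omega_*$, where possibly $\omega_*=0$. By Lemma \ref{specialfar}, none of the points is special.

As in \cite[\S4]{BCJ}, linear relations pass from the periods to the points. Let $z,z',z''$ be three of the points, attached to $\omega,\omega',\omega''$. There is a non-trivial relation $a\omega+a'\omega'+a''\omega''=0$ with integer coefficients of size $O(H^{2d})$. The number $az+a'z'+a''z''$ has degree at most $d^3$ and logarithmic height $O(dh)$. Its modulus is $O(H^{2d}e^{-\epsilon Cd^4h^2/3})$, by \eqref{near}. As $C$ is large, it is zero. Hence all the points lie in a $\Q$-vector space of dimension two. By Proposition \ref{cosets}, they lie in an absolutely bounded number of cosets of $\Omega$.

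If $\omega_*=0$ then each coset contains at most one of them. Otherwise fix one of the points $z$. The others in its coset have the form $z+n\omega_*$ with $n\in\Z$, and \eqref{quasi} gives
$$\left|Q(\omega_*)n^2+\Re(\eta(\omega_*)z)n\right|=\left|\log\left|\frac{\sigma(z+n\omega_*)}{\sigma(z)}\right|\right|\le2dh.$$
If $Q(\omega_*)\ne0$, this leaves $O(dh)$ values of $n$. If $Q(\omega_*)=0$, write $Q=\ell_1\ell_2$, with real linear forms such that $\ell_1(\omega_*)=0$. Then $\Re(\eta(\omega_*)u)=\ell_1(u)\ell_2(\omega_*)$ for all $u\in\C$. Here $\ell_2(\omega_*)\ne0$, since otherwise $\eta(\omega_*)=0$ and every point would be periodic. Moreover $|\ell_1(z)|\gg|z|\ge1$, because $|Q(z)|\ge\epsilon|z|^2$. So again there are $O(dh)$ values of $n$.

\medskip
Altogether $\#\mathcal Z\ll d^4h^2$, which is the first assertion of Theorem \ref{explicit}. If $Q$ is positive definite then $Q(z)\ge\epsilon|z|^2$ everywhere, for some $\epsilon>0$, and we saw in \S2 that all periodic points lie in $\Omega$. This gives the second assertion. The only constants which may be ineffective are those depending on $z_*$ and $\omega_*$. For algebraic periods the last range is empty, so they are not needed. For algebraic invariants they do not arise, by Lemma \ref{schneider}. This completes the proof.

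\end{document}
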